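\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Fq}{{\bbF_q}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\ZL}{{{\mathcal Z}_\bL}}
\newcommand{\tY}{{\tilde{\mathcal Y}}}
\newcommand{\tG}{{\tilde\Gamma}}
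\newcommand{\tQ}{{\tilde Q}}
\newcommand{\tphi}{{\tilde\varphi}}
\newcommand{\WGL}{{W_\bG(\bL)}}
\newcommand{\WGLF}{{\WGL.F}}
\newcommand{\WMLF}{{W_\bM(\bL).wF}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\gothS}{{\mathfrak S}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sR}{{{}^*\!R}}
\newcommand{\inv}{^{-1}}
\newcommand{\scal}[2]{{\langle\,#1,#2\,\rangle}}

\begin{document}
\title[Lusztig restriction in finite classical groups]
{Lusztig restriction of unipotently supported class functions
on a finite classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive group defined over $\Fq$, with Frobenius
endomorphism $F$, and let $\bM$ be a rational Levi subgroup. The program of
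Digne, Lehrer and Michel for computing the characters of $\bG^F$ requires the
Lusztig restrictions to $\bM$ of the generalized Gelfand-Graev characters. In
\cite{DLM} they showed that these are governed by certain Laurent polynomials
$R_{\iota,\iota'}$, where $\iota$ and $\iota'$ are local systems on unipotent
classes of $\bG$ and $\bM$. The same polynomials give the two-variable Green
functions \cite{DM}. They evaluated them for regular and standard subregular
$\iota$, reduced the case of $\SL_n$ to that of $\GL_n$, and gave a necessary
condition for $R_{\iota,\iota'}\neq0$. Beyond these cases the answer was left
in terms of Lusztig's algorithm.

For a split Levi subgroup of $\GL_n$ the $R_{\iota,\iota'}$ are essentially
Hall polynomials, and three theorems describe them. They are the structure
constants of the Hall--Littlewood polynomials (\cite{G}, \cite[III.3]{M}). They
are non-zero exactly when a Littlewood--Richardson sequence exists (Green and
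Klein, see \cite{Kl}). This happens exactly when Horn's inequalities hold
(\cite{Kly}, \cite{KT}). We prove a counterpart of each of these theorems for
the other classical groups in odd characteristic.

The first result (\ref{main}) is a closed formula for the Lusztig restriction
of the generalized Gelfand-Graev characters of a symplectic, special orthogonal
or spin group. It applies in every block and to every rational Levi subgroup,
split or not. The second (\ref{klein}) concerns a maximal parabolic subgroup
$\bM\bU$ of a symplectic or orthogonal group. It decides, for arbitrary
rational unipotent classes $C$ of the group and $C'$ of $\bM$, whether $C$
meets $C'\bU$. The criterion is a Littlewood--Richardson rule in which
partitions are replaced by sequences of quadratic forms. It holds over every
field of characteristic different from $2$ except $\bbF_3$, where it is false.
The third (\ref{horn}) shows that the geometric form of this question is
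answered by Horn's inequalities for distinguished classes, and in several other
cases. In these cases the only obstructions are those which already exist in
the general linear group. We show by example that this is not so for all
classes.

We do not treat exceptional groups or characteristic $2$, and the formula
\ref{main} is not free of cancellations. In \ref{horn} we leave open the case
of orthogonal classes whose Jordan blocks have odd, but not distinct, sizes.

The earlier work closest to \S 3 is that of Shoji \cite{Sh1}, who attached
Hall--Littlewood functions to symbols by orthogonalization. He obtained a
formula in raising operators for certain Green functions, which was extended by
Waldspurger \cite{W} to symplectic classes with only even blocks, and by La
\cite{La} to orthogonal classes with only odd blocks. Our formula \eqref{defK}
has the same shape. We add a symmetrization formula for the dual basis and
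remove the conditions of parity, using Macdonald's method of proving
orthogonality on a torus. Harish-Chandra induction of unipotent classes of
classical groups was studied by van Leeuwen \cite{vL}, and two-variable Green
functions have been computed in groups of small rank in \cite{MR} and
\cite{Lb}. In \S 5 we follow Klein in building a submodule one layer at a
time. In \S 6, the idea of comparing Horn's inequalities through $2$-quotients
comes from Fomin, Fulton, Li and Poon \cite{FFLP}, who used it for shapes which
are not skew.

In \S 2 we recall what is needed from \cite{DLM}. Section 3 is combinatorial,
and is applied in \S 4. Sections 5 and 6 contain the two results on supports.
The very even classes of $\SO_{2n}$ need a supplement to \ref{main}, which is
given in \S 7. Notation for symmetric functions is that of \cite{M}.

\section{Preliminaries}

Throughout, $q$ is odd, $\bbF$ is an algebraic closure of $\Fq$, and $\bG$ is
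the symplectic, special orthogonal or spin group of a space defined over $\Fq$.
We use the notation of \cite{DLM} and the numbering of its arXiv version. A
\emph{pair} $\iota$ is a unipotent class $C_\iota$ with an irreducible
equivariant local system. Let $\CI$ be a rational block of pairs, with cuspidal
Levi subgroup $\bL$. To $\iota\in\CI^F$ are attached a normalized
characteristic function $\tY_\iota$, a normalized generalized Gelfand-Graev
function $\tG_\iota$, and two class functions $\tphi_\iota$ and $\tQ_\iota$ on
the coset $\WGLF$. The $\tphi_\iota$ form an orthonormal basis, and the
$\tQ_\iota$ record the values of the generalized Green functions. Put
$\ZL(wF)=|Z_\bL^{0wF}|$.

By \cite[4.3, 5.4]{DLM}, the difference $\tQ_\iota-\tphi_\iota$ is a
combination of the $\tphi_{\iota'}$ with
$C_\iota\subset\overline C_{\iota'}\setminus C_{\iota'}$, and
\begin{equation}\label{orthQ}
\scal{\ZL\tQ_\iota}{\tQ_{\iota'}}=0\quad\text{if } C_\iota\neq C_{\iota'}.
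\end{equation}
Let $\bM$ be a rational Levi subgroup. If it contains no conjugate of $\bL$,
then $\sR^\bG_\bM$ vanishes on the block. Otherwise $\bM$ determines a subcoset
$\WMLF$ of $\WGLF$, and one defines $R_{\iota,\iota'}$ by
$\Res\tQ_\iota=\sum_{\iota'}R_{\iota,\iota'}\tQ_{\iota'}$, where $\iota'$ runs
over the rational pairs in the corresponding block of $\bM$. Then by
\cite[6.11]{DLM} and \cite[3.14, 4.6]{DLM},
\begin{equation}\label{transfer}
\sR^\bG_\bM\tG_\iota=\varepsilon_\CI(\bM)\sum_{\iota'}
R^*_{\iota,\iota'}\tG_{\iota'},\qquad
R^\bG_\bM\tY_{\iota'}=\sum_\iota R_{\iota,\iota'}\tY_\iota .
\end{equation}
Here $\varepsilon_\CI(\bM)$ is the sign of \cite[6.9]{DLM}, and the star
replaces $q$ by $q\inv$. Whenever we use \eqref{transfer} we make the standing
assumption of \cite{DLM} that $q$ is large enough. For generalized
Gelfand-Graev characters in small good characteristic see \cite{T}. Theorems
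\ref{klein} and \ref{horn} do not depend on \eqref{transfer}.

If $\chi=\sum c_\iota\tphi_\iota$, we write $\tQ[\chi]=\sum c_\iota\tQ_\iota$,
and define $\tG[\chi]$ and $\tY[\chi]$ likewise. The \emph{Jordan type} of a
pair of $\bG$ is the partition attached to its class. For $\bM$ it is a tuple
of partitions, one for each factor. Jordan types are ordered by dominance,
componentwise. The next lemma applies to both $\bG$ and $\bM$.

\begin{lemma}\label{unique}
Let $\chi$ be a combination of the $\tphi_\iota$ of Jordan type $\lambda$, and
let $\CE$ be the span of the $\tphi_\iota$ of strictly greater Jordan type.
Then $\tQ[\chi]$ is the only function $f\in\chi+\CE$ with
$\scal{\ZL f}{\CE}=0$.
\end{lemma}
\begin{proof}
By triangularity $\tQ[\chi]\in\chi+\CE$, and $\CE$ is spanned by the
$\tQ_\iota$ of Jordan type greater than $\lambda$. So $\tQ[\chi]$ has the
stated property, by \eqref{orthQ}. Uniqueness holds because $\ZL$ has positive
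values.
\end{proof}

\section{Hall--Littlewood polynomials attached to symbols}

Fix $s\in\{0,\frac12,1\}$ and integers $a,b>n\ge0$, and put $r=a+b$. We take
$r$ indices, arranged in two rows of lengths $a$ and $b$, with a variable $x_i$
and a unit vector $e_i$ for each index. A \emph{weight} is an element of
$\bbZ^a\times\bbZ^b$ with sum $n$. It is \emph{dominant} if it is weakly
decreasing along each row. The dominant weights without negative entries are
the bipartitions of $n$. Put
$$\delta=(a-1,\dots,0;\,b-1,\dots,0),\qquad
z^0=2\delta+(0,\dots,0;\,s,\dots,s).$$
For a weight $\eta$ let $\chi_\eta$ be given by Weyl's character formula for
$\GL_a\times\GL_b$. It is either zero or $\pm\chi_{\gamma'}$, where $\gamma'$
is dominant and $\gamma'+\delta$ is obtained by rearranging each row of
$\eta+\delta$. Let $J$ be the linear map $x^\eta\mapsto\chi_\eta$, and let
$\scal{\ }{\ }$ be the bilinear form for which the irreducible characters are
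orthonormal.

The \emph{symbol} of a dominant weight $\gamma$ is $z=\gamma+z^0$. Given
$\gamma$, we number the indices so that $z_1\ge\dots\ge z_r$. Two indices are
\emph{tied} if $|z_i-z_j|<1$. Entries of one row differ by at least $2$. Hence
tied indices are consecutive and lie in different rows, and an index is tied to
at most one other. Put
$$\ell_i=z_i-(r-i),\qquad
m_i=\begin{cases}\frac12(\ell_i+\ell_j)&\text{if $i$ is tied to $j$,}\\
\ell_i&\text{if $i$ is not tied.}\end{cases}$$
If $i$ and $i+1$ are tied then $0<\ell_{i+1}-\ell_i\le1$.

We have $m_1\ge\dots\ge m_r$. Indeed, two consecutive untied entries of $z$
differ by at least $1$. An untied entry differs by at least $2$ from one member
of a neighbouring tie and by at least $1$ from the other. The averages of two
ties differ by at least $2$.

Let $L_k=\sum_{i\le k}\ell_i$, $S_k=\sum_{i\le k}m_i$ and
$c_k=\sum_{i\le k}(r-i)$. Then $S_k$ is concave in $k$, and $L_k\le S_k$ with
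equality unless $k$ and $k+1$ are tied. The number $L_k+c_k$ is the largest sum
of $k$ entries of $z$. The data of a second dominant weight $\gamma'$ will
carry primes. We write $\gamma'\preceq\gamma$ if $S'_k\le S_k$ for all $k$. We
write $\gamma'\sim\gamma$ if equality holds for all $k$, and
$\gamma'\prec\gamma$ if $\gamma'\preceq\gamma$ and $\gamma'\not\sim\gamma$.

Among the couples $(i,j)$ of indices in different rows, let $\Phi$ consist of
those with $z_i-z_j\ge1$, let $\Phi^+\subset\Phi$ consist of those with
$m_i>m_j$, and let $\Pi$ consist of the tied couples, in both orders. Let
$\Delta=\prod(1-x_j/x_i)$, the product being over $i<j$ in the same row.

\begin{definition}
For a bipartition $\gamma$ put
\begin{equation}\label{defP}
P_\gamma=J\Bigl(x^\gamma\prod_{(i,j)\in\Phi^+}(1-t\,x_j/x_i)\Bigr).
\end{equation}
For a polynomial $f$ which is symmetric in each row, put
\begin{equation}\label{defK}
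K_\gamma(f)=\text{the coefficient of $x^\gamma$ in }\quad
\frac{(1-t^2)^{|\Pi|/2}\,\Delta\,f}
{\prod_{(i,j)\in\Phi\cup\Pi}(1-t\,x_j/x_i)},
\end{equation}
the fraction being expanded in powers of $t$.
\end{definition}

\begin{lemma}\label{lower}
Let $\Psi\subset\Phi$ and $\eta=\gamma-\sum_{(i,j)\in\Psi}(e_i-e_j)$, and
suppose that $\chi_\eta=\pm\chi_{\gamma'}$ with $\gamma'$ dominant.
\begin{enumerate}
\item We have $\gamma'\preceq\gamma$.
\item If $\emptyset\ne\Psi\subset\Phi^+$ then $\gamma'\prec\gamma$.
\item If $\Psi\subset\Phi^+$ and $\gamma$ is a bipartition, so is $\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T'$ be a set of $k$ indices which meets each row in an initial segment.
There is a set $T$, with as many elements as $T'$ in each row, such that
$\sum_{T'}(\gamma'+\delta)=\sum_T(\eta+\delta)$. Call $(i,j)$ an inversion if
$i<j$, $i\notin T$ and $j\in T$. There are $c_k-\sum_{i\in T}(r-i)$ inversions,
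and $u=\sum_{T'}\delta-\sum_T\delta$ of them lie within a row. Let $\psi^+$ be
the number of inversions in $\Psi$, and $\psi^-$ the number of $(i,j)\in\Psi$
with $i\in T$ and $j\notin T$. Then
$\sum_{T'}z'=\sum_Tz+u+\psi^+-\psi^-$, that is,
$$\textstyle\sum_{T'}z'-c_k=\sum_T\ell-v_0-v-\psi^-,$$
where $v_0$ counts the tied inversions and $v$ the inversions in
$\Phi\setminus\Psi$. A tie contributes at most $\frac12$ to $\sum_T(\ell-m)$,
and it contributes positively only when it is an inversion. Therefore
\begin{equation}\label{bound}
\textstyle\sum_{T'}z'-c_k\le\sum_Tm-v-\psi^-.
\end{equation}

Take for $T'$ the positions of the $k$ largest entries of $z'$. This gives
$L'_k\le S_k$. Hence $S'_k\le S_k$ if $k$ and $k+1$ are not tied for
$\gamma'$. If they are tied, then
$S'_k=\frac12(S'_{k-1}+S'_{k+1})\le S_k$ by concavity. This proves (i).

For (ii), suppose that $\gamma'\sim\gamma$ and let $(i,j)\in\Psi$. Choose $k$
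with $i\le k<j$ and $m_k>m_{k+1}$. Then $L'_k=S'_k=S_k$. So \eqref{bound}
forces $T=\{1,\dots,k\}$ and $\psi^-=0$, a contradiction.

For (iii), note that $z_{r-1}=s$ and $z_r=0$ because $a,b>n$. Thus
$m_r=(s-1)/2$. Let $T'$ be the complement of the last index of one row, so that
$T$ is the complement of an index $j$ of that row. By \eqref{bound} the last
entry of $z'$ in this row is at least $m_j+v\ge(s-1)/2$. This shows that the
last entry of $\gamma'$ in the row is non-negative, except possibly for the
second row when $s=1$ and $m_j=0$. In that case $(j,r)$ is an inversion in
$\Phi\setminus\Phi^+$, so $v\ge1$ and the conclusion holds again.
\end{proof}

\begin{lemma}\label{raise}
Let $\eta=\gamma+\sum n_{ij}(e_i-e_j)$ with integers $n_{ij}\ge0$, and suppose
that $\chi_\eta=\pm\chi_{\gamma'}$ with $\gamma'$ dominant.
\begin{enumerate}
\item If $n_{ij}=0$ whenever $m_i<m_j$, then $\gamma'\succeq\gamma$.
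\item If $(n_{ij})$ is supported on $\Phi\cup\Pi$ and $\gamma'\sim\gamma$, then
it is supported on $\Pi$ and $\eta=\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T$ has $k$ elements and meets each row in an initial segment, then
$\sum_T\gamma'\ge\sum_T\eta$. Hence
$S'_k\ge L'_k\ge\sum_Tz-c_k+\sum_T(\eta-\gamma)$.

In case (i), the choice $T=\{1,\dots,k\}$ gives $S'_k\ge S_k$ whenever
$m_k>m_{k+1}$. Between such values of $k$ the function $S$ is affine and $S'$
is concave, so the inequality holds for all $k$.

In case (ii), the same choice shows that $n_{ij}=0$ if $i\le k<j$ and $k$ is
not tied to $k+1$. This disposes of $\Phi$. So $\eta-\gamma$ is a sum of
vectors $c(e_i-e_{i+1})$, one for each tie. Put $g=z_i-z_{i+1}<1$, so that
$S_i-L_i=\frac12(1-g)$. If $c\neq0$, take $T=\{1,\dots,i\}$ or
$T=\{1,\dots,i-1,i+1\}$ according to the sign of $c$. We get
$S'_i\ge L_i+1-g>S_i$, a contradiction.
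\end{proof}

Let $X$ be the set of variables in the row which contains the largest entry of
$z^0$ (the first row, if both do), and let $Y$ be the other variables. For
$\epsilon=\pm1$ put $p_d^\epsilon=p_d(X)+\epsilon p_d(Y)$. For an element $w$
of the group $W_n$ of signed permutations, let $p_w$ be the product of the
$p_d^\epsilon$ over the cycles of $w$, where $d$ is the length and $\epsilon$
the sign of the cycle. We identify a row-symmetric polynomial $f$ of degree $n$
with the class function $w\mapsto\scal{f}{p_w}$. This is an isometry, under
which the $\chi_\gamma$ attached to bipartitions are the irreducible characters
of $W_n$ \cite[I, App.~B]{M}. We identify $K_\gamma$ with the class function
$w\mapsto K_\gamma(p_w)$. Finally put
$D(w)=\det(1-tw)=\prod(1-\epsilon t^d)$.

\begin{proposition}\label{HL}
Let $\gamma$ and $\gamma'$ run over the bipartitions of $n$.
\begin{enumerate}
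\item $P_\gamma-\chi_\gamma$ is a $\bbZ[t]$-combination of the $\chi_{\gamma'}$
with $\gamma'\prec\gamma$.
\item $K_\gamma(P_{\gamma'})=\delta_{\gamma,\gamma'}$.
\item $K_\gamma-\chi_\gamma$ is a $\bbZ[t]$-combination of the $\chi_{\gamma'}$
with $\gamma'\succ\gamma$, and $\scal{DK_\gamma}{\chi_{\gamma'}}=0$ for all such
$\gamma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (i) follows from \ref{lower}. Let
$\Omega=\prod(1-t\,x_i/x_j)\inv$, the product being over all couples in
different rows. Consider the symmetric form $(f,g)=\scal{\Omega f}{g}$, with
values in power series in $t$. Since $J$ commutes with multiplication by
$\Omega$, \ref{raise}(i) shows that for any dominant weight $\eta$
\begin{equation}\label{half}
(P_\gamma,\chi_\eta)=0\quad\text{unless }\eta\succeq\gamma .
\end{equation}
With (i) and symmetry, this gives $(P_\gamma,P_{\gamma'})=0$ unless
$\gamma\sim\gamma'$.

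Define $A_\gamma$ by \eqref{defP} with $\Phi$ in place of $\Phi^+$. Then
$$\Omega A_\gamma=J\Bigl(x^\gamma\prod_{(i,j)\in\Phi\cup\Pi}
(1-t\,x_i/x_j)\inv\Bigr).$$
As $\scal{\chi_\eta}{f}$ is the coefficient of $x^\eta$ in $\Delta f$, we have
$K_\gamma(f)=(1-t^2)^{|\Pi|/2}(A_\gamma,f)$. By \ref{lower}(i) and
\eqref{half}, $K_\gamma(P_{\gamma'})=0$ unless $\gamma\succeq\gamma'$. By
\ref{raise}, $K_\gamma(\chi_\eta)$ vanishes unless $\eta\succeq\gamma$, and
equals $\delta_{\gamma,\eta}$ when $\eta\sim\gamma$; here each tie contributes
$\sum_c t^{2c}$, which cancels one factor $1-t^2$. Together with (i), these
facts give (ii) and the first part of (iii).

We next show that $K_\gamma$ does not change when $a$ and $b$ are both
increased by $1$. The new indices are $r+1$ and $r+2$, and $\gamma$ vanishes
there. In \eqref{defK}, the factors belonging to the couple of new indices are
homogeneous of degree $0$ in the new variables, and their product has constant
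term $1$ (we include the factor $1-t^2$ if the new indices are tied). All other
factors contain the new variables with non-negative exponents, so we may set
these variables equal to $0$ in them. This proves the claim. By (ii),
$P_\gamma$ does not change either, and clearly neither does the relation
$\sim$. So we may let $a$ and $b$ tend to infinity.

Let a bar denote inversion of the variables. We have
$$\Omega=\exp\sum_{d,\epsilon}\frac{\epsilon t^d}{2d}\,
p_d^\epsilon\,\overline{p_d^\epsilon}
=\sum_\rho\frac{\epsilon_\rho t^{|\rho|}}{\zeta_\rho}\,
p_\rho\overline{p_\rho},$$
where $\rho$ runs over signed cycle types of all sizes, $\epsilon_\rho$ is the
product of the signs and $\zeta_\rho$ is the order of the centralizer. In
degrees up to $\min(a,b)$ the $p_\rho$ are orthogonal, with
$\scal{p_\rho}{p_\rho}=\zeta_\rho$. So the form $(\ ,\ )$ converges
$t$-adically to a form for which the $p_\sigma$ are orthogonal, and
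$$\lim\,(p_\sigma,p_\sigma)=\sum_\rho\epsilon_\rho t^{|\rho|}\,
\frac{\zeta_{\rho\cup\sigma}}{\zeta_\rho}
=\zeta_\sigma D(\sigma)\inv\prod_{d\ge1}(1-t^{2d})\inv .$$
Hence $\scal{D\inv P_\gamma}{P_{\gamma'}}=0$ unless $\gamma\sim\gamma'$. By
(ii) the inverse of this matrix has entries $\scal{DK_\gamma}{K_{\gamma'}}$,
which therefore also vanish unless $\gamma\sim\gamma'$. The rest of (iii)
follows by triangularity.
\end{proof}

\section{Generalized Gelfand-Graev characters of classical groups}

We first restate the generalized Springer correspondence in the notation of
\S 3. For symplectic and orthogonal groups see \cite[\S\S 11--13]{ICC}, with
the correction in \cite[5.8]{Sh2}; for spin groups see \cite[\S 4]{LS} and
\cite[\S 14]{CSD}. A block $\CI$ determines $n=\dim Z_\bL$, the difference
$a-b$, and numbers $s$ and $\theta$ as follows.
$$\begin{array}{|l|c|c|c|}\hline
\text{block}&s&\theta&a-b\\\hline
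\text{symplectic}&1&1&\text{odd}\\
\text{orthogonal, or lifted from $\SO$ to a spin group}&0&1&\ge0\\
\text{any other block of a spin group}&1/2&2&\text{arbitrary}\\\hline
\end{array}$$
If $s=0$ and $a=b$, the block is the principal block of a group of type $D_n$,
and $\WGLF$ is one of the two cosets of $W(D_n)$ in $W_n$. In every other case
$\WGLF$ is identified with $W_n$, and we say that the block has \emph{type}
$B$. In all cases $\ZL=q^nD$ with $t=q\inv$. The restriction of $\chi_\gamma$
to $\WGLF$, which we still call $\chi_\gamma$, is a combination of the
$\tphi_\iota$ of Jordan type
\begin{equation}\label{jordan}
\lambda_i=\theta\,(2m_i+1-s)\qquad(1\le i\le r).
\end{equation}
Thus $\preceq$ is the dominance order on Jordan types. In type $B$ the
$\tG[\chi_\gamma]$ are exactly the $\tG_\iota$. In type $D$ they are, up to
sign, the $\tG_\iota$ whose class is not very even, together with the sums over
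the two very even classes of each Jordan type when these are rational.

Let $\bM$ be a rational Levi subgroup containing a conjugate of $\bL$. Up to
isogeny it is a product of general linear groups and a classical group. Suppose
that the $j$th orbit of $F$ on the linear factors consists of $d_j$ copies of
$\GL_{\theta k_j}$. Put $\epsilon_j=1$ or $-1$ according as $F^{d_j}$ gives the
linear or the unitary form of such a copy, and let $n'=n-\sum d_jk_j$.

An element $y\in\WMLF$ is a signed permutation. It has a component
$y'\in W_{n'}$, and $\epsilon_jy^{d_j}$ induces a permutation
$y_j\in\gothS_{k_j}$ of the coordinates belonging to the first copy in the
$j$th orbit. A cycle of $y_j$ of length $c$ corresponds to a cycle of $y$ of
length $cd_j$ and sign $\epsilon_j^c$. The map $y\mapsto((y_j),y')$ has fibres
of equal size over its image. This image is the product of the $\gothS_{k_j}$
with either $W_{n'}$ or a coset of $W(D_{n'})$. Given a family
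$\kappa=(\kappa^j)$ of partitions of the $k_j$ and a bipartition $\gamma'$ of
$n'$, put
$$\chi_{\kappa,\gamma'}(y)=\chi_{\gamma'}(y')\prod_j\chi^{\kappa^j}(y_j).$$
This function has Jordan type $\theta\kappa^j$ on the linear factors
\cite[\S 5]{LS}, and the type given by \eqref{jordan} on the classical factor.
In type $B$ it is one of the $\tphi_{\iota'}$, up to sign.

We write $P_\kappa(\,\cdot\,;\tau)$ for the ordinary Hall--Littlewood
polynomial, and $(X^d,\epsilon Y^d)$ for the variables $x^d$ and $\epsilon y^d$
with $x\in X$, $y\in Y$.

\begin{theorem}\label{main}
With $P_{\gamma'}$ and $K_\gamma$ given by \eqref{defP} and \eqref{defK}, put
$$R_\gamma^{\kappa,\gamma'}(t)=K_\gamma\Bigl(P_{\gamma'}\prod_j
P_{\kappa^j}\bigl(X^{d_j},\epsilon_jY^{d_j};\,\epsilon_jt^{d_j}\bigr)\Bigr)
\in\bbZ[t].$$
\begin{enumerate}
\item We have
$$\sR^\bG_\bM\,\tG[\chi_\gamma]=\varepsilon_\CI(\bM)\sum_{\kappa,\gamma'}
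R_\gamma^{\kappa,\gamma'}(q)\;\tG[\chi_{\kappa,\gamma'}].$$
\item If the block has type $B$, then
$R^\bG_\bM\,\tY[\chi_{\kappa,\gamma'}]=\sum_\gamma
R_\gamma^{\kappa,\gamma'}(q\inv)\,\tY[\chi_\gamma]$.
\end{enumerate}
\end{theorem}
By \ref{HL}(ii), the second statement says that the map
$\tY[\chi_\gamma]\mapsto P_\gamma$ turns Lusztig induction into multiplication
of polynomials, as in Green's theory for $\GL_n$.
\begin{proof}
Put $t=q\inv$. We claim that $K_\gamma$ restricts to $\tQ[\chi_\gamma]$ on
$\WGLF$. In type $B$ this follows from \ref{unique} and \ref{HL}(iii). In type
$D$, the inner product on the coset is $\scal fg\pm\scal f{\omega g}$, where
$\omega$ is the character of $W_n$ with kernel $W(D_n)$. Multiplication by
$\omega$ exchanges the two rows of a bipartition, which does not change its
Jordan type. So $DK_\gamma$ remains orthogonal on the coset to the
$\chi_{\gamma'}$ with $\gamma'\succ\gamma$. It is also orthogonal to the
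difference of two $W_n$-conjugate characters of $W(D_n)$, since it is
$W_n$-invariant. Thus \ref{unique} applies again.

Let $H_\kappa(\tau)=\sum_\nu K_{\nu\kappa}(\tau)\chi^\nu$, where
$K_{\nu\kappa}$ is the Kostka--Foulkes polynomial. By \cite[III.4, III.6]{M},
these functions form the basis dual to the $P_\kappa(\,\cdot\,;\tau)$, they are
unitriangular for dominance, and they are orthogonal for the weight
$\det(1-\tau y)$. Put $\tau_j=\epsilon_jt^{d_j}$. On $\WMLF$ we have
$D(y)=D(y')\prod_j\det(1-\tau_jy_j)$. The argument just given, applied to
$\bM$, therefore shows that
$$\tQ[\chi_{\kappa,\gamma'}](y)=K_{\gamma'}(y')\prod_j
H_{\kappa^j}(\tau_j)(y_j).$$

Now $p_{cd}^{\epsilon^c}=p_c(X^d,\epsilon Y^d)$. Hence $p_y$ is the product of
$p_{y'}$ and of the power sums $p_{y_j}(X^{d_j},\epsilon_jY^{d_j})$. Expanding
each factor by means of the dual bases above and \ref{HL}(ii), we get
$$p_y=\sum_{\kappa,\gamma'}\tQ[\chi_{\kappa,\gamma'}](y)\;P_{\gamma'}
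\prod_jP_{\kappa^j}(X^{d_j},\epsilon_jY^{d_j};\tau_j).$$
On applying $K_\gamma$ we find
$\Res\tQ[\chi_\gamma]=\sum R_\gamma^{\kappa,\gamma'}(q\inv)
\tQ[\chi_{\kappa,\gamma'}]$. This holds for every $q$, so both statements
follow from \eqref{transfer}.
\end{proof}

When the Jordan blocks have very different sizes, the formula says that Lusztig
restriction shortens them independently of each other.

\begin{corollary}\label{leibniz}
Suppose that $F$ has one orbit on the linear factors of $\bM$, with data
$(k,d,\epsilon)$. Suppose that the Jordan type $\lambda$ of $\gamma$ has $l$
non-zero parts and that $\lambda_i-\lambda_{i+1}\ge2\theta(dk+1)$ for
$1\le i\le l$. Then $R_\gamma^{\kappa,\gamma'}$ is the coefficient of
$x^{\gamma-\gamma'}$ in $P_\kappa(X^d,\epsilon Y^d;\epsilon t^d)$. In
particular, for $k=1$,
$$\sR^\bG_\bM\,\tG[\chi_\gamma]=\varepsilon_\CI(\bM)\sum_{i=1}^l
\sigma_i\,\tG[\chi_{(1),\gamma-de_i}],$$
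where $\sigma_i=1$ if $x_i\in X$ and $\sigma_i=\epsilon$ if $x_i\in Y$.
\end{corollary}
\begin{proof}
None of the indices $1,\dots,l$ is tied, and $m_i=m_r$ for $i>l$. So
$\sum_{i>l}z_i=\sum_{i>l}(m_r+r-i)$. The inequality $L_l\le S_l$ for the zero
weight shows that any $r-l$ entries of $z^0$ have at least this sum. Hence
$\gamma_i=0$ for $i>l$. All the factors in \eqref{defK} have non-negative total
degree in $x_{l+1},\dots,x_r$, so a monomial $x^\eta$ of $P_\kappa$ contributes
only if it is free of these variables. For $i\le l$ we have
$z_i-z_{i+1}\ge dk+2$. Therefore $\gamma-\eta$ is a bipartition with the same
sets $\Phi$ and $\Pi$ as $\gamma$, and $x^\eta$ contributes
$K_{\gamma-\eta}(P_{\gamma'})=\delta_{\gamma-\eta,\gamma'}$.
\end{proof}

\section{Isotropic subspaces and the support of Harish-Chandra induction}

In this section $\bbK$ is any field of characteristic different from $2$, and
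$V$ is a finite dimensional $\bbK$-space with a non-degenerate symmetric or
alternating form $(\ ,\ )$. The Cayley transform lets us replace unipotent
isometries by nilpotent skew-adjoint endomorphisms $e$, with the same invariant
subspaces. If $N$ is an $e$-stable totally isotropic subspace, then $e$ acts on
$N$ and on $N^\perp/N$. These two actions form the image of $e$ in the Levi
quotient of the stabilizer of $N$. We shall determine which images occur.

Call an integer \emph{good} if it is even and $V$ is symplectic, or if it is
odd and $V$ is orthogonal. Call it \emph{bad} otherwise. For $h\ge1$ let
$Z_h=\ker e\cap\im e^{h-1}$. The space $\sM_h=Z_h/Z_{h+1}$ carries the
non-degenerate form which sends $(e^{h-1}x,e^{h-1}y)$ to $(e^{h-1}x,y)$. This
form is symmetric for good $h$ and alternating for bad $h$, and its dimension
is the number of Jordan blocks of size $h$. The sequence of isometry classes
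$\sM=(\sM_h)$ will be called the \emph{type} of $e$. It determines $e$ up to
isometry \cite[IV.2]{SS}. We write $\sH$ for a hyperbolic plane of the
appropriate symmetry.

\begin{definition}\label{move}
A \emph{move} from a type $\sM$ to a type $\sM'$ consists of integers
$r_h\ge0$ and non-degenerate forms $\sN_h$ for $h\ge1$, with $\sN_1=0$, such
that for some forms $\sA_h$ we have
$$\sM_h\simeq\sA_h\perp\sH^{r_h}\perp\sN_h,\qquad
\sM'_h\simeq\sA_h\perp\sH^{r_{h+1}}\perp(-\sN_{h+2}).$$
We put $d_0=0$, $d_h=r_h+\dim\sN_h$ for $h\ge1$, and
$f_h=r_{h+1}+\dim\sN_{h+2}$ for $h\ge0$. The \emph{size} of the move is
$\sum d_h=\sum f_h$.
\end{definition}

So a move shortens some couples of equal Jordan blocks by $1$, and some single
blocks by $2$.

\begin{theorem}\label{klein}
Assume $\bbK\ne\bbF_3$. Let $e$ have type $\sM$, let $\sM'$ be a type, and let
$\nu$ be a partition, with conjugate $\nu'$ and largest part $l$. The following
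are equivalent.
\begin{enumerate}
\item There is an $e$-stable totally isotropic subspace $N$ such that $e$ has
Jordan type $\nu$ on $N$ and type $\sM'$ on $N^\perp/N$.
\item There are types $\sM=\sM^{(l)},\dots,\sM^{(0)}=\sM'$ and, for each
$i\ge1$, a move of size $\nu'_i$ from $\sM^{(i)}$ to $\sM^{(i-1)}$, whose
numbers $d_h^{(i)}$ and $f_h^{(i)}$ satisfy
$$\sum_{h\le c}f^{(i)}_h\le\sum_{h\le c}d^{(i-1)}_h
\qquad\text{for all $c\ge0$ and $2\le i\le l$.}$$
\end{enumerate}
\end{theorem}

We need three lemmas. For a subspace $E\subset\ker e$ let $E_h$ be the image of
$E\cap Z_h$ in $\sM_h$. The \emph{invariants} of $E$ are the dimension $r_h$ of
the radical of $E_h$, and the quotient $\sN_h$ of $E_h$ by this radical. The
subspace $E$ is totally isotropic in $V$ exactly when $\sN_1=0$. The data of
any move from $\sM$ are the invariants of some such $E$. For totally isotropic
$E$ let $\bar e$ be the endomorphism of $\bar V=E^\perp/E$ induced by $e$, with
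its spaces $\bar Z_h$. The map $e$ induces a linear map
$\partial:\ker\bar e\to E$.

\begin{lemma}\label{layer}
Let $E\subset\ker e$ be totally isotropic. Its invariants form a move, of size
$\dim E$, from the type of $e$ to the type of $\bar e$. There are
decompositions $\ker\bar e=\bigoplus_{h\ge1}\bar C_h$ and
$E=\bigoplus_{h\ge0}E^h$ such that $\bar Z_c=\bigoplus_{h\ge c}\bar C_h$,
$\dim E^h=f_h$, and $\partial\bar C_h=E^h$ for $h\ge1$.
\end{lemma}
\begin{proof}
Choose complements $C_h$ to $Z_{h+1}$ in $Z_h$ with
$E=\bigoplus(E\cap C_h)$. Extend them to a decomposition $V=\bigoplus V_h$ into
$e$-stable subspaces, where $V_h$ has only blocks of size $h$ and
$V_h\cap\ker e=C_h$. Each $V_h$ is non-degenerate, because $\sM_h$ is. Take the
least $h$ with $V_h\ne0$, and project the other summands orthogonally to
$V_h^\perp$. This does not change the $C_{h'}$, since for $h'>h$ an
$e$-equivariant map $V_{h'}\to V_h$ kills $e^{h'-1}V_{h'}$. By induction we may
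thus assume that the $V_h$ are mutually orthogonal.

Each $V_h$ has a generating subspace $W\simeq\sM_h$ with $(e^iW,W)=0$ for
$i<h-1$ \cite[IV.2]{SS}. So an orthogonal decomposition of $\sM_h$ gives one of
$V_h$. Write $\sM_h=\sA_h\perp\sH^{r_h}\perp\sN_h$, in such a way that $E_h$ is
the sum of $\sN_h$ and of an isotropic line in each plane. We examine the three
kinds of summand.

The summand of $\sA_h$ does not meet $E$. It passes unchanged to $\bar V$, and
$\partial$ vanishes on it.

The summand of a plane consists of two totally isotropic Jordan blocks, with
generators $x$ and $y$, and it meets $E$ in the line of $e^{h-1}x$. Its
contribution to $\bar V$ consists of two totally isotropic blocks of size
$h-1$, generated by $x$ and $ey$. If $h\ge2$ then $\partial$ sends $e^{h-2}x$
to $e^{h-1}x$, and $e^{h-1}y$ to $0$. We place the line of $e^{h-1}x$ in
$E^{h-1}$.

The summand $U$ of $\sN_h$ meets $E$ in $e^{h-1}U$. It contributes
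$eU/e^{h-1}U$, whose blocks have size $h-2$. The corresponding form is
$-\sN_h$, because $(e^{h-2}x,ey)=-(e^{h-1}x,y)$. If $h\ge3$ then $\partial$
maps the kernel of $\bar e$ on this summand onto $e^{h-1}U$. We place
$e^{h-1}U$ in $E^{h-2}$.

The lemma follows on taking for $\bar C_h$ the kernel of $\bar e$ on the sum of
the contributions with blocks of size $h$.
\end{proof}

\begin{lemma}\label{transverse}
Assume $\bbK\ne\bbF_3$. Let $A$ and $B$ be subspaces of a non-degenerate
symmetric or alternating space $W$. There is an isometry $g$ of $W$ such that
$gA\cap B=0$ or $gA+B=W$.
\end{lemma}
\begin{proof}
Suppose that there are non-zero vectors $x\in A\cap B$ and $y\in(A+B)^\perp$.
Since $|\bbK|\ge5$, a non-zero polynomial of degree at most $4$ does not vanish
identically on $W$. So there is a vector $v$ with $(x,v)(y,v)\ne0$, and with
$(v,v)\ne0$ in the symmetric case. Let $g:w\mapsto w+c(w,v)v$, with $c\ne0$, be
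the reflection or a transvection along $v$. As $v\notin A+B$, we have
$gA\cap B=A\cap B\cap v^\perp$. This is smaller than $A\cap B$, and we conclude
by induction.
\end{proof}

\begin{lemma}\label{next}
In the situation of \ref{layer}, consider a move from the type of $\bar e$,
with numbers $d'_h$. If some $E'\subset\ker\bar e$ with the invariants of this
move satisfies $\partial E'=E$, then $\sum_{h\le c}f_h\le\sum_{h\le c}d'_h$ for
all $c\ge0$. The converse holds if $\bbK\ne\bbF_3$.
\end{lemma}
\begin{proof}
If $\partial E'=E$, then $E'/(E'\cap\bar Z_{c+1})$ maps onto
$E/\partial\bar Z_{c+1}$. This gives the inequality.

Conversely, identify $\bar C_h$ with $\bar Z_h/\bar Z_{h+1}$. By
\ref{transverse}, applied with $B=\ker\partial\cap\bar C_h$, there is a
subspace $E'_h\subset\bar C_h$ with the prescribed invariants on which
$\partial$ has rank $\min(d'_h,f_h)$. For each $h$ choose a basis of
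$E'_h\cap\ker\partial$, and a basis of a complement to $\partial E'_h$ in
$E^h$. These have $\max(d'_h-f_h,0)$ and $\max(f_h-d'_h,0)$ elements. The
inequalities allow us to assign to each vector of the second kind, of level
$h$, a vector of the first kind of level less than $h$, in an injective way.
Complete the vectors of the first kind to bases of the $E'_h$. Then add to each
assigned vector a preimage in $\bar C_h$ of the vector to which it is assigned.
The span $E'$ of the resulting vectors has the same associated graded space as
$\bigoplus E'_h$, hence the same invariants, and $\partial E'=E$.
\end{proof}

\begin{proof}[Proof of \ref{klein}]
Given $N$, put $N_i=e^iN$ and $V^{(i)}=N_i^\perp/N_i$, and let $\sM^{(i)}$ be
the type of $e$ on $V^{(i)}$. Then $E^{(i)}=N_{i-1}/N_i$ is a totally isotropic
subspace of $V^{(i)}$ of dimension $\nu'_i$, it is killed by $e$, and its
subquotient $E^{(i)\perp}/E^{(i)}$ is $V^{(i-1)}$. Moreover
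$\partial E^{(i-1)}=E^{(i)}$ for $i\ge2$. So (ii) follows from \ref{layer} and
\ref{next}.

Conversely, assume (ii). Put $N_l=0$, and choose $N_{l-1}\subset\ker e$ with
the invariants of the $l$th move. Suppose that $N_l\subset\dots\subset N_{i-1}$
have been constructed, with $eN_{j-1}=N_j$ and with the prescribed invariants.
By \ref{next} there is a subspace $E^{(i-1)}$ of $N_{i-1}^\perp/N_{i-1}$ with
the invariants of the $(i-1)$th move, such that
$\partial E^{(i-1)}=N_{i-1}/N_i$. Its preimage $N_{i-2}$ is totally isotropic,
and $eN_{i-2}+N_i=N_{i-1}$. Since $N_i=eN_{i-1}\subset eN_{i-2}$, we get
$eN_{i-2}=N_{i-1}$. The subspace $N=N_0$ satisfies (i).
\end{proof}

\begin{remark}
The theorem fails over $\bbF_3$. Let $V$ be symplectic of dimension $6$, with
$\sM_4=\sM_2=\langle1\rangle$. Let $\nu=(2)$, and let $\sM'$ have the single
term $\sM'_2=\langle-1\rangle$. There is exactly one sequence as in (ii). Its
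first move has $\sN_4=\langle1\rangle$ and leads to
$\sM_2^{(1)}=\langle1\rangle\perp\langle-1\rangle$, and its second move has
$\sN_2=\langle1\rangle$. Over $\bbF_3$ this plane contains only one line
isometric to $\langle1\rangle$, namely $\ker\partial$. So (i) is false.
\end{remark}

For $\bbK=\Fq$ with $q>3$, Theorem \ref{klein} gives the exact support of the
function which is Harish-Chandra induced from the characteristic function of a
unipotent class, in the full isometry group of $V$. Levi subgroups with several
linear factors are handled by iteration, since no cancellation can occur.

For $\bbK=\bbF$ a type is just a partition in which bad parts have even
multiplicity; we call such partitions \emph{admissible}. In this case we obtain
the following sharpening of \cite[6.10(i)]{DLM}.

\begin{corollary}\label{support}
Let $\bG$ be a split symplectic or special orthogonal group, and let $\bM$ be a
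split Levi subgroup of the stabilizer of a totally isotropic subspace. Let
$\iota$ and $\iota'$ be trivial local systems, of Jordan types $\lambda$ and
$(\nu,\mu)$, on classes which are not very even. Then $R_{\iota,\iota'}\ne0$ if
and only if \ref{klein}(ii) holds over $\bbF$, with $\sM=\lambda$ and
$\sM'=\mu$.
\end{corollary}
\begin{proof}
The functions $\tY_\iota$ and $\tY_{\iota'}$ are non-zero constants on the
rational points of their classes. By \eqref{transfer} and \cite[4.7]{DLM}, the
value of $R_{\iota,\iota'}$ at $q$ is therefore non-zero exactly when
$C_\iota\cap C_{\iota'}\bU$ has a point over $\Fq$, where $\bU$ is the
unipotent radical of the stabilizer. Now replace $q$ by its powers.
\end{proof}

\section{Application to distinguished classes: Horn's inequalities}

We now work over $\bbF$. Recall that a class is distinguished when its non-zero
parts are good and distinct. Let $\psi$ be the operator on symmetric functions
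which squares the variables.

\begin{theorem}\label{horn}
Let $\lambda$ and $\mu$ be admissible partitions, and let $\nu$ be a partition
with $|\lambda|=|\mu|+2|\nu|$. Consider the following statements.
\begin{enumerate}
\item $\scal{s_{\lambda/\mu}}{\psi s_\nu}\ne0$.
\item A nilpotent skew-adjoint endomorphism of Jordan type $\lambda$ has a
stable totally isotropic subspace $N$, with Jordan types $\nu$ on $N$ and $\mu$
on $N^\perp/N$.
\item $s_\lambda$ occurs in $s_\nu s_\mu s_\nu$.
\end{enumerate}
We always have (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The three statements are
equivalent in each of the following cases.
\begin{itemize}
\item[(a)] Both $\lambda$ and $\mu$ are distinguished.
\item[(b)] When $\mu$ is completed by zeros to the length of $\lambda$, the two
sequences together have at most two bad entries. This includes all symplectic
$\lambda$ and $\mu$ with only even parts.
\item[(c)] All parts of $\lambda$ and of $\mu$ have even multiplicity.
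\end{itemize}
\end{theorem}

Statement (iii) is the condition for the existence of a stable flag with
subquotients of types $\nu,\mu,\nu$ when the form is ignored
\cite[II.4]{M}. In particular (ii) implies (iii). By \cite{Kly} and \cite{KT},
(iii) is equivalent to a system of linear inequalities of Horn's type.

We prepare for the proof of the other implications. For
$\lambda,\mu\in\bbZ^r$ define $s_{\lambda/\mu}$ as
$\det(h_{\lambda_i-i-\mu_j+j})$. The adjoint $\phi$ of $\psi$ is the ring
homomorphism with $\phi h_{2k}=h_k$ and $\phi h_{2k+1}=0$. Suppose that all the
entries of $\lambda$ and $\mu$ have the same parity and are at least $-1$, and
that $\lambda_i\ge\lambda_{i+2}$ and $\mu_i\ge\mu_{i+2}$ for all $i$. We then
say that $(\lambda,\mu)$ is \emph{pure}. Let $\alpha^1$ and $\alpha^2$ be the
partitions formed by the numbers $\lceil\lambda_i/2\rceil$ for odd and for even
$i$, and define $\beta^1,\beta^2$ from $\mu$ in the same way. After $\phi$ is
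applied, the determinant splits into two blocks, so that
\begin{equation}\label{quotient}
\scal{s_{\lambda/\mu}}{\psi s_\nu}
=\scal{s_{\alpha^1/\beta^1}\,s_{\alpha^2/\beta^2}}{s_\nu}.
\end{equation}

Let $\lambda$ be admissible and written with $r$ entries, where
$r\equiv|\lambda|\pmod 2$ in the orthogonal case. Group its equal bad entries
into consecutive couples, and let $\lambda^*$ be obtained by replacing each
couple $(h,h)$ by $(h-1,h+1)$. Then $(\lambda^*,\mu^*)$ is pure. Each
replacement exchanges two rows or two columns of the determinant, so
$s_{\lambda^*/\mu^*}=\pm s_{\lambda/\mu}$.

For $I=\{i_1<\dots<i_p\}$ put $\pi(I)=(i_p-p,\dots,i_1-1)$. For subsets $I,J,K$
of $\{1,\dots,r\}$ of equal cardinality, put
$$f_{IJK}(\lambda,\mu,\nu)=\sum_{j\in J}\mu_j+2\sum_{k\in K}\nu_k
-\sum_{i\in I}\lambda_i .$$
We shall use the following case of Horn's inequalities \cite[Theorem 17]{F}.
For partitions with at most $r$ parts which satisfy (iii),
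\begin{equation}\label{hornineq}
f_{IJK}(\lambda,\mu,\nu)\ge0\quad\text{whenever $s_{\pi(I)}$ occurs in
$s_{\pi(J)}s_{\pi(K)}^2$.}
\end{equation}

Let $\CT$ be the set of triples with
$\scal{s_{\pi(I)/\pi(J)}}{\psi s_{\pi(K)}}\ne0$. Since $\psi s_\kappa$ and
$s_\kappa^2$ are the difference and the sum of the symmetric and exterior
squares of $s_\kappa$, (i) implies (iii) for arbitrary partitions. In
particular \eqref{hornineq} applies to every triple in $\CT$. Put
$I^1=\{i\mid 2i-1\in I\}$ and $I^2=\{i\mid 2i\in I\}$. From
$s_{\pi(I)/\pi(J)}=\det(h_{i-j})_{i\in I,j\in J}$ we see, as above, that
$(I,J,K)\in\CT$ if and only if
\begin{equation}\label{T}
|I^1|=|J^1|\quad\text{and}\quad
\scal{s_{\pi(I^1)/\pi(J^1)}\,s_{\pi(I^2)/\pi(J^2)}}{s_{\pi(K)}}\ne0 .
\end{equation}

\begin{lemma}\label{git}
Let $(\lambda,\mu)$ be pure, and let $\nu$ be a partition with at most $r$
parts such that $|\lambda|=|\mu|+2|\nu|$. If $f_{IJK}(\lambda,\mu,\nu)\ge0$ for
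all $(I,J,K)\in\CT$, then $\scal{s_{\lambda/\mu}}{\psi s_\nu}\ne0$.
\end{lemma}
\begin{proof}
Let $U=U_1\oplus U_2$ be a complex space with $\dim U_1=\lceil r/2\rceil$ and
$\dim U_2=\lfloor r/2\rfloor$. The right side of \eqref{quotient} is the
dimension of the space of invariants of $\GL(U_1)\times\GL(U_2)$ in
$$S_{\alpha^1}U_1\otimes(S_{\beta^1}U_1)^*\otimes S_{\alpha^2}U_2\otimes
(S_{\beta^2}U_2)^*\otimes(S_\nu U)^*,$$
where $S_\nu$ denotes a Schur functor. When $\beta^i\subset\alpha^i$, it is
also a single Littlewood--Richardson coefficient, obtained by placing one skew
diagram to the north-east of the other. By the saturation theorem \cite{KT} it
is therefore enough to find an invariant after multiplying the five partitions
by a positive integer. Equivalently, we must find a semistable point in the
corresponding product of five flag varieties.

Take two flags in $U_1$, two in $U_2$ and one in $U$, in general position. Let
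$S=S_1\oplus S_2$ with $S_i\subset U_i$. Let $I^i$ be the set of jumps of the
first flag of $U_i$ on $S_i$. Let $J^i$ and $K$ be the sets of jumps of the
second flag of $U_i$ on $S_i$ and of the flag of $U$ on $S$, both counted from
the large end of the flag. A one-parameter subgroup of
$\GL(U_1)\times\GL(U_2)$ defines a filtration by such subspaces $S$. So by the
Hilbert--Mumford criterion our point is semistable provided that, for every
$S$,
$$\sum_{i=1,2}\Bigl(\sum_{I^i}\alpha^i-\sum_{J^i}\beta^i\Bigr)-\sum_K\nu\le0;$$
for $S=U$ there is equality by hypothesis. This inequality is
$f_{IJK}(\lambda,\mu,\nu)\ge0$.

The couple $(S_1,S_2)$ satisfies five Schubert conditions on a product of two
Grassmannians. By Kleiman's transversality theorem, the product of their
classes is non-zero. Multiply it by hyperplane classes of the two Grassmannians
until it is a non-zero class of dimension $0$, and apply the Pieri rule to the
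conditions $I^1$ and $I^2$. We obtain sets $I'^1$ and $I'^2$, componentwise at
most $I^1$ and $I^2$, for which the intersection number is non-zero. The
tautological bundle of the Grassmannian of $U$ pulls back to $S_1\oplus S_2$,
so this number is the inner product in \eqref{T}. Thus $(I',J,K)\in\CT$, and
$f_{IJK}\ge f_{I'JK}\ge0$.
\end{proof}

\begin{proof}[Proof of \ref{horn}]
Assume (i), and take $r$ large, and odd in the symplectic case. Place the
numbers $z_i=\frac12(\lambda_i^*+s-1)+r-i$ alternately in two rows. This gives
the symbol of a bipartition $\gamma$ for the principal block, and its Jordan
type \eqref{jordan} is $\lambda$. Define $\gamma'$ from $\mu$ in the same way.
The rows of $\gamma$ and $\gamma'$ differ from the partitions $\alpha^i$ and
$\beta^i$ of $(\lambda^*,\mu^*)$ by the same constants. So by \eqref{quotient}
the restriction of $\chi_\gamma$ to $\gothS_{|\nu|}\times W_{n-|\nu|}$ contains
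$\chi^\nu\otimes\chi_{\gamma'}$. Hence some Springer character of Jordan type
$\lambda$ contains, on restriction, one of Jordan type $(\nu,\mu)$. By the
restriction formula for the Springer correspondence (see the proof of
\cite[2.3]{DLM}), this implies (ii).

It remains to prove that (iii) implies (i) in the three cases. Let $r$ be the
length of $\lambda$. By (iii), $\mu$ and $\nu$ have at most $r$ parts, and
$f(\lambda,\mu,\nu)\ge0$ for each of the forms $f=f_{IJK}$ with
$(I,J,K)\in\CT$. By \ref{git} it suffices to show that
$f(\lambda^*,\mu^*,\nu)\ge0$ for these forms.

In case (b) at most one couple is modified, so $f(\lambda^*,\mu^*,\nu)\ge-1$.
This number is even, since $(\lambda^*,\mu^*)$ is pure and $|I|=|J|$. So it is
non-negative.

Case (c) follows from the symplectic instance of (b). Indeed, (i) and (iii) are
unchanged when all three partitions are conjugated, and the conjugates of
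$\lambda$ and $\mu$ have only even parts.

In case (a) we may assume that $V$ is orthogonal, the symplectic case being
contained in (b). The set $Z$ of indices where $\mu$ vanishes has even
cardinality. Put $\sigma_i=(-1)^{r-i+1}$. For $0\le u\le1$ let
$\lambda^u=\lambda+u\sigma$, and let $\mu^u$ be equal to $\mu+u\sigma$ outside
$Z$ and to $0$ on $Z$. The non-zero parts are odd and distinct. Hence these
sequences are non-negative and weakly decreasing, and $\lambda^u$ is strictly
decreasing for $u<1$. Also $|\lambda^u|=|\mu^u|+2|\nu|$. For a triple in $\CT$
we have $\sum_I\sigma=\sum_J\sigma$ by \eqref{T}, and therefore
\begin{equation}\label{slope}
f(\lambda^u,\mu^u,\nu)=f(\lambda,\mu,\nu)-u\sum_{j\in J\cap Z}\sigma_j .
\end{equation}
For $u=1$ this is $f(\lambda^*,\mu^*,\nu)$.

Let $u\le1$ be maximal such that all the numbers \eqref{slope} are
non-negative, and suppose that $u<1$. Then $u$ is rational, and there is a
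triple $(I,J,K)\in\CT$ for which \eqref{slope} vanishes and
$\sum_{J\cap Z}\sigma>0$. A multiple of $(\lambda^u,\mu^u,\nu)$ consists of
partitions with even parts. By \ref{git} it satisfies (i), hence (iii). So
$(\lambda^u,\mu^u,\nu)$ satisfies all the inequalities \eqref{hornineq}.

We claim that $J\cap Z$ is an initial segment of $Z$. If not, lower one of its
elements by $1$ within $Z$, to obtain a set $J'$. Then $s_{\pi(I)}$ occurs in
$s_1s_{\pi(J')}s^2_{\pi(K)}$. So $s_{\pi(I')}$ occurs in
$s_{\pi(J')}s^2_{\pi(K)}$ for some $I'$ obtained from $I$ by replacing an
element $i$ by $i-1$. At the point $(\lambda^u,\mu^u,\nu)$ we then have
$$0=f_{IJK}=f_{I'J'K}+\lambda^u_{i-1}-\lambda^u_i>0,$$
which is absurd. This proves the claim.

It follows that $\sum_{J\cap Z}\sigma=1$ and that $|J\cap Z|$ is odd. Hence
$f(\lambda,\mu,\nu)$ is an odd integer. By \eqref{slope} it equals $u$, which
lies in $[0,1)$. This contradiction shows that $u=1$, as required.
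\end{proof}

\begin{remark}\label{sharp}
Neither implication can be reversed in general, already for symplectic groups
and four bad entries. The triple $\lambda=(2,1,1)$, $\mu=(1,1)$, $\nu=(1)$
satisfies (ii) but not (i). The triple $\lambda=(6,3,3)$, $\mu=(3,3)$,
$\nu=(2,1)$ satisfies (iii), since $s_{\lambda/\mu}=h_3^2$, but not (ii).
Indeed, a move of size $1$ takes $\lambda$ to $(4,3,3)$ or to $(6,2,2)$, and no
move takes either of these to $(3,3)$.

We do not know whether (iii) implies (ii) for all orthogonal $\lambda$ and
$\mu$ whose non-zero parts are odd.
\end{remark}

\section{The case of very even classes}

Let $\bG$ be split of type $D_n$ with $n$ even, and let $\alpha$ be a partition
of $n/2$. The character $\chi_{(\alpha;\alpha)}$ restricts to $W(D_n)$ as a sum
$\varphi_\alpha^++\varphi_\alpha^-$. The summands correspond to the two very
even classes of Jordan type $(2\alpha_1,2\alpha_1,2\alpha_2,2\alpha_2,\dots)$.
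Theorem \ref{main} deals with the sum, so only the difference
$\xi_\alpha=\varphi_\alpha^+-\varphi_\alpha^-$ remains.

Let $w_\rho\in\gothS_n\subset W(D_n)$ have cycle type $2\rho$. For a suitable
labelling of the summands, $\xi_\alpha$ takes the value
$2^{\ell(\rho)}\chi^\alpha(\rho)$ on the class of $w_\rho$. It takes the
opposite value on the other $W(D_n)$-class in the $W_n$-class of $w_\rho$, and
it vanishes on all remaining classes \cite[10.4]{GP}.

\begin{proposition}\label{veryeven}
We have $\tQ[\xi_\alpha]=\sum_\beta K_{\beta\alpha}(q^{-2})\,\xi_\beta$.
\end{proposition}
\begin{proof}
The centralizer of $w_\rho$ has order $4^{\ell(\rho)}z_\rho$, and
$D(w_\rho)=\prod(1-t^{2\rho_i})$. Hence
$$\scal{D\xi_\alpha}{\xi_\beta}=2\sum_\rho z_\rho\inv\,\chi^\alpha(\rho)
\chi^\beta(\rho)\prod_i(1-t^{2\rho_i}).$$
This is twice the form for which the functions $H_\alpha(t^2)$ are orthogonal.
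So the right side of the proposition, multiplied by $D$, is orthogonal to the
$\xi_\beta$ with $\beta>\alpha$. It is also orthogonal to every
$W_n$-invariant function. The result follows from \ref{unique}.
\end{proof}

Thus the values of $\tQ[\xi_\alpha]$ are Green polynomials of $\GL_{n/2}$ in
the variable $q^{-2}$, up to signs and powers of $2$. The same holds on the
orthogonal factor of any Levi subgroup. By \eqref{transfer}, the Lusztig
restriction of $\tG[\xi_\alpha]$ is therefore a computation with ordinary
Hall--Littlewood polynomials, as it is for $\SL_n$ in \cite[\S 8]{DLM}.

\end{document}
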